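\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,paralist,hyperref}

\newtheorem{theo}{Main Result}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\norm}{\mathsf{n}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\J}{\mathbb{J}}

\begin{document}
\title{Lines and opposition in exceptional Lie incidence geometries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Busch and Van Maldeghem classified the geometric lines, and the blocking sets of the size of a line, in most Lie incidence geometries of types $\mathsf{E_6}$, $\mathsf{E_7}$, $\mathsf{E_8}$, $\mathsf{F_4}$ and $\mathsf{G_2}$. We give a short proof of both classifications. It records the position of a vertex by a weight, and uses neither parapolar spaces nor the corresponding classifications for classical types. It also covers the nine geometries of types $\mathsf{E_7}$ and $\mathsf{E_8}$ that were left open.
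\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The vertices of a fixed type $i$ in a spherical building of type $\mathsf{X}_n$ are the points of a \emph{Lie incidence geometry of type $\mathsf{X}_{n,i}$}. A line of this geometry consists of the vertices that extend a panel of cotype $i$ to a chamber. Every vertex of the opposite type is non-opposite either exactly one point of a line, or all of them. Kasikova and Van Maldeghem \cite{KVM} call a non-empty point set with this property a \emph{geometric line}. Such a set is in particular \emph{blocking}: no vertex is opposite all of its members. One would like to know how far these properties characterise lines. For finite projective spaces this question goes back to Bose and Burton \cite{BB}. Busch and Van Maldeghem answered it for the finite classical geometries in \cite{BVM1}, and for most exceptional ones in \cite{BVM2}.

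Our aim is a simpler proof of the two main results of \cite{BVM2}. We obtain them in the following form, with no restriction on $i$.

\begin{theo}\label{A}
Let $\Delta$ be a finite thick Moufang building of type $\mathsf{X}_n\in\{\mathsf{E_6,E_7,E_8,F_4,G_2}\}$, let $1\leq i\leq n$, and let its geometry $\Gamma$ of type $\mathsf{X}_{n,i}$ have $s+1$ points per line. A set $T$ of $s+1$ points is blocking if, and only if, one of the following holds.
\begin{compactenum}[$(1)$]
\item $T$ is a line.
\item $\Delta$ is split of type $\mathsf{F_4}$, the node $i$ is short, and $T$ is a hyperbolic line of a (symplectic) symp.
\item $\Delta$ has type $\mathsf{F_4}$, $s=q^2$ is even, and $T$ is an ovoid of a symplectic subquadrangle of order $(q,q)$ in a residue which is a Hermitian quadrangle of order $(q^2,q)$.
\item $\Gamma$ is a split Cayley hexagon and $T$ is a hyperbolic line.
\item $s$ is even, $\Gamma$ is a split Cayley hexagon or a twisted triality hexagon of order $(s,\sqrt[3]{s})$, and $T$ is a distance-$3$ trace.
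\end{compactenum}
\end{theo}

Over a perfect field of characteristic $2$ the split building of type $\mathsf{F_4}$ has a duality, and ``short'' is meant up to that duality. The vertices in (3) are the lines of $\mathsf{F_{4,4}}(q,q^2)$. They have type $3$ in our numbering, and are listed under $i=2$ in \cite{BVM2}.

\begin{theo}\label{B}
Let $\Delta$ be a thick Moufang building of type $\mathsf{X}_n\in\{\mathsf{E_6,E_7,E_8,F_4,G_2}\}$, finite or not, and let $1\leq i\leq n$. The geometric lines of its geometry of type $\mathsf{X}_{n,i}$ are
\begin{compactenum}[$(1)$]
\item the lines;
\item the hyperbolic lines of symplectic symps, which occur exactly when $\Delta$ is split of type $\mathsf{F_4}$ and $i$ is short;
\item the hyperbolic lines, if the geometry is a split Cayley hexagon;
\item the distance-$3$ traces, if it is a split Cayley hexagon over a perfect field of characteristic $2$.
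\end{compactenum}
\end{theo}

Main Result~\ref{B} is the combination of Propositions~\ref{roots}, \ref{symplectic} and \ref{hexlines}. In the finite case each set in its list has $s+1$ points. Main Result~\ref{A} is then obtained
\begin{compactenum}[$-$]
\item from Proposition~\ref{triality} for the hexagons of order $(q^3,q)$;
\item from Theorem~\ref{twisted} for the lines of $\mathsf{F_{4,4}}(q,q^2)$;
\item from Proposition~\ref{reduction} and Main Result~\ref{B} in all other cases.
\end{compactenum}

The proof in \cite{BVM2} treats the geometries family by family, as parapolar spaces. It determines the 26 mutual positions of two lines in a hexagonic geometry, and it builds on the classifications in \cite{BVM1,KVM}. We replace the mutual positions by a single weight, which changes by a simple reflection across a panel. Any two points of a geometric line turn out to be mirror images in a wall, and a computation in rank $2$ shows which walls can occur. For types $\mathsf{E_6}$, $\mathsf{E_7}$ and $\mathsf{E_8}$ both main results are complete after Proposition~\ref{roots}. The rest of the paper deals with the types where exceptions exist.

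Several ideas come from earlier work. Reducing blocking sets to geometric lines is the strategy of \cite{BVM2}, and Proposition~\ref{reduction} is a type-free form of the two ``combing algorithms'' given there. Lemma~\ref{ultra} is a metric form of the apartment arguments that \cite{BVM2} applies to the round-up triples of \cite{KVM}. The passage from comparability to a reflection is the two-element case of the Gelfand--Serganova theorem on Coxeter matroids \cite{BGW}. Lemmas~\ref{far} and~\ref{polygon} condense the hexagon argument of \cite{BVM2}; for polygons of order $(s,t)$ with $s\leq t$ see also \cite{PV}. Corollary~\ref{hermitian} and Lemma~\ref{elliptic} are results of \cite{BVM1}, and Proposition~\ref{symplectic} follows from \cite{KVM}. For Propositions~\ref{triality} and~\ref{hexlines}, the proof in \cite{BVM2} quotes characterisations of classical hexagons (see \cite{BCV,Gov,Ron,VM}). We prove all of these statements directly. Apart from textbook material on buildings and classical geometries, including the classifications in \cite{Tits,TW}, we only quote Fact~\ref{connected}, and we use it once.

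\textbf{Outline.} Section~\ref{prelim} introduces the weights. Section~\ref{uniform} contains the general argument. Section~\ref{polygons} treats rank $2$, and Section~\ref{F44} the lines of $\mathsf{F_{4,4}}(q,q^2)$. Section~\ref{appl} gives an application.

\section{Preliminaries}\label{prelim}

\subsection{Buildings and Lie incidence geometries}

Our references are \cite{AB,Tits}. Let $\Delta$ be a thick spherical building whose Weyl group $W$ belongs to a crystallographic root system. A \emph{$j$-line} is a line of the geometry on the vertices of type $j$. It has $q_j+1$ elements, and it depends only on those vertices of its panel whose types are adjacent to $j$ in the diagram. We fix a type $i$, denote the opposite type by $k$, and put $s=q_i=q_k$.

Throughout, $T$ is a set of vertices of type $i$, whose elements we call \emph{members}. For a vertex $v$ of type $k$, let $N(v)$ be the set of members not opposite $v$. So $T$ is blocking if no $N(v)$ is empty, and a non-empty $T$ is a geometric line if each $N(v)$ is a singleton or equals $T$.

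By \cite[Chapter~10]{Tits}, a building of type $\mathsf{F_4}$ has the form $\mathsf{F_4}(\K,\A)$, where $\A$ is a quadratic alternative division algebra over the field $\K$, with anisotropic norm $\norm$. In a residue of type $\{2,3\}$, the vertices of types $2$ and $3$ are the points and lines of the quadric
\begin{equation}\label{quadric}
X_1X_2+X_3X_4=\norm(a),\qquad (X_1,X_2,X_3,X_4;a)\in\K^4\oplus\A.
\end{equation}
The building is \emph{split} if $\A=\K$, and then $3$ and $4$ are its short nodes. If the bilinear form of $\norm$ vanishes, then $\A$ is a field of characteristic $2$ with $\norm(a)=a^2$, and reversing the diagram gives $\mathsf{F_4}(\A^2,\K)$. In the finite case $(q_1,q_2,q_3,q_4)$ is $(q,q,q,q)$ or $(q,q,q^2,q^2)$.

For $i\in\{3,4\}$, the \emph{symps} are the polar spaces formed by the vertices of type $i$ in the residues of type $\{2,\ldots,i\}$; they are symplectic in the split case. For $i\in\{1,2\}$, reverse the diagram. A \emph{hyperbolic line} of a polar space is a set $\{x,y\}^{\perp\perp}$ with $x,y$ not collinear.

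\subsection{Opposition and projections}

\begin{fact}[{\cite[3.28 and 3.29]{Tits}}]\label{projection}
Let $F$ be a simplex and $x$ a vertex opposite some vertex of $\Res(F)$. Then there is a vertex $\bar x$ of $\Res(F)$ such that a vertex of $\Res(F)$ is opposite $x$ in $\Delta$ if, and only if, it is opposite $\bar x$ in $\Res(F)$. Every vertex of $\Res(F)$ has the form $\bar x$.
\end{fact}

We use this in two ways. If $T$ is blocking and $\bar x$ exists for all $x\in T$, then the $\bar x$ form a blocking set $\bar T$ of $\Res(F)$. If $T\subseteq\Res(F)$, then $\Delta$ and $\Res(F)$ give the same sets $N(v)$, apart possibly from $T$ itself. So $T$ is blocking, or a geometric line, in both or in neither. In particular, lines are geometric lines, and no proper subset of a line is blocking.

\begin{fact}[{\cite{Bro} and \cite[Theorem~1.5]{MR}}]\label{connected}
In a finite thick building of type $\mathsf{F_4}$ in which no residue is a quadrangle of order $(2,2)$, the set of chambers opposite a given chamber is gallery connected.
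\end{fact}

\subsection{Weights and levels}

Let $\alpha_j$ be the simple roots, $r_j$ the simple reflections, and $\omega$ the fundamental weight of type $k$. Let $x$ be a vertex of type $i$ and $c$ a chamber. Identify an apartment containing both with the Coxeter complex, so that $c$ is the fundamental chamber. The vertex opposite $x$ in this apartment is the ray through a unique weight
\[\mu_x(c)=\omega-\sum_j m_j\alpha_j\in W\omega .\]
Each $m_j$ is a non-negative integer. It is a strictly decreasing function of the angular distance $d(x,u)$, where $u$ is the vertex of type $j$ of $c$. We write $m_j=h_x(u)$ and call it the \emph{level} of $x$ at $u$.

In the next statement, $(i)$ holds by definition, while $(ii)$ and $(iii)$ are the gate property of residues \cite[\S5.3]{AB}, written in terms of weights. In $(iii)$, take for $c_x$ a chamber containing the projection of $x$ onto $F$.

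\begin{fact}\label{weights}
\begin{compactenum}[$(i)$]
\item A vertex $v\in c$ of type $k$ is opposite $x$ if and only if $h_x(v)=0$, if and only if $\mu_x(c)=\omega$, if and only if $\mu_x(c)$ is dominant.
\item For each panel of cotype $j$ there is a weight $\nu$ with $\<\nu,\alpha_j^\vee\>\geq0$ such that $\mu_x$ equals $r_j\nu$ on one chamber through the panel, and $\nu$ on all others.
\item Each simplex $F$ lies in a chamber $c_x$ with the following property. If $c\supseteq F$ is opposite $c_x$ in $\Res(F)$, then $\<\mu_x(c),\alpha_j^\vee\>\geq0$ for all types $j$ of $\Res(F)$.
\end{compactenum}
\end{fact}

By $(ii)$, the level $h_x$ is constant on a $j$-line, except possibly at one vertex, where it is larger by $\<\nu,\alpha_j^\vee\>$. We say that $x$ \emph{marks} this vertex, and also the corresponding chamber. Thus $x$ marks $c$ on its panel of cotype $j$ exactly when $\<\mu_x(c),\alpha_j^\vee\><0$. We shall use two special cases all the time.
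\begin{compactenum}[$\bullet$]
\item If a $k$-line contains a vertex opposite $x$, then $x$ marks one of its vertices, has level $1$ there, and is opposite all the others.
\item If $v$ has type $k$ and is not opposite $x$, then $x$ marks $v$ on the $k$-line of every chamber $c$ as in $(iii)$, with $F=\{v\}$. Indeed, $\mu_x(c)$ is not dominant.
\end{compactenum}

The following variant of \cite[3.30]{Tits} only involves the size of the $i$-lines.

\begin{lem}\label{few}
A finite set $T$ with $|T|\leq s$ is not blocking.
\end{lem}

\begin{proof}
Let $x\in T$. By induction there are vertices opposite all other members. Choose one, $v$, with $h_x(v)$ minimal. If $h_x(v)>0$, then $x$ marks $v$ on some $k$-line. The other members mark fewer than $s$ of its $s$ remaining vertices, and an unmarked one contradicts the choice of $v$.
\end{proof}

In particular, a geometric line has at least three points.

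\subsection{Generalised hexagons}\label{prehex}

We refer to \cite{VM}. Distances in a generalised polygon are measured in its incidence graph. A \emph{distance-$3$ trace} of a hexagon is the set $[L,M]_3$ of points at distance $3$ from two opposite lines $L$ and $M$. Its points are pairwise opposite, and projection maps it bijectively onto $L$. The finite Moufang hexagons are the split Cayley hexagons of order $(q,q)$, the twisted triality hexagons of order $(q^3,q)$, and their duals.

The points of the split Cayley hexagon $\mathsf{H}(\K)$ are those of the parabolic quadric $Q(6,\K)$. Two of them are opposite exactly when they are not perpendicular. The \emph{hyperbolic lines} are the sets of points at distance $2$ from $m$ and $4$ from $m'$, for opposite points $m,m'$. They are lines of the quadric, and hence geometric lines.

\begin{lem}\label{conic}
A distance-$3$ trace of $\mathsf{H}(\K)$ is a geometric line if, and only if, $\K$ is perfect of characteristic $2$. It is not blocking if $\K$ is finite of odd order.
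\end{lem}

\begin{proof}
The trace $T=[L,M]_3$ is the conic in the plane $\pi=\<L,M\>^\perp$. Since $\<L,M\>$ is hyperbolic, every vector of $\pi$ is the $\pi$-component of a singular vector. So the sets $N(v)\neq T$ are the intersections of $T$ with the lines $p^\perp\cap\pi$, $p\in\pi$. If the characteristic is not $2$, these are all lines of $\pi$, including secants and, in the finite case, external lines. In characteristic $2$ they are the lines through the nucleus. These meet $T$ at most once, and they all meet $T$ exactly when $\K$ is perfect.
\end{proof}

\section{Lie incidence geometries of types $\mathsf{E_6}$, $\mathsf{E_7}$, $\mathsf{E_8}$ and $\mathsf{F_4}$}\label{uniform}

Proposition~\ref{reduction} and Lemma~\ref{ultra} hold for every irreducible type, including $\mathsf{G_2}$.

\subsection{Blocking sets}

\begin{prop}\label{reduction}
Let $\Delta$ be finite, with $q_j\geq s$ for every node $j$ adjacent to $i$. Then every blocking set $T$ of size $s+1$ is a geometric line.
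\end{prop}

\begin{proof}
Call a vertex $v$ of type $k$ \emph{bad} if $2\leq|N(v)|\leq s$. Suppose bad vertices exist, and choose one for which $H=\max_{x\in T}h_x(v)$ is minimal.

We first find a $k$-line $\ell$ on which all $x\in N(v)$ mark $v$. Let $c_x$ be as in Fact~\ref{weights}$(iii)$, with $F=\{v\}$. By opposition, $q_j\geq s$ for each neighbour $j$ of $k$. So Lemma~\ref{few} gives a vertex $u_j$ of type $j$ that is opposite, in $\Res(v)$, a vertex of every $c_x$. The $u_j$ lie in different irreducible components of $\Res(v)$. Hence, for each $x\in N(v)$, they lie together in a chamber opposite $c_x$. The $k$-line $\ell$ that they determine is as required.

At most $s-1$ vertices of $\ell\setminus\{v\}$ are marked, so some $v'\in\ell$ is unmarked. The non-empty set $N(v')$ consists of the members opposite no vertex of $\ell$. These have level at least $2$ at $v$, so $H\geq2$. It follows that all levels on $\ell\setminus\{v\}$ are less than $H$, and no vertex of $\ell\setminus\{v\}$ is bad. As $N(v')\subseteq N(v)$, we get $N(v')=\{x\}$ for some $x$.

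Now pick $y\in N(v)\setminus\{x\}$ and $z\in T\setminus N(v)$. The vertex of $\ell\setminus\{v\}$ marked by $z$ is opposite $y$, but opposite neither $x$ nor $z$. So it is bad, a contradiction.
\end{proof}

Among the cases of Main Result~\ref{A}, the hypothesis fails only for the points of the hexagon of order $(q^3,q)$, and for $i=3$ in $\mathsf{F_4}(q,q^2)$.

\subsection{Geometric lines}

\begin{lem}\label{ultra}
Let $x,y$ be distinct members of a geometric line $T$.
\begin{compactenum}[$(i)$]
\item For all $z\in T$ and all vertices $u$ we have $d(u,z)\leq\max\{d(u,x),d(u,y)\}$.
\item For no chamber $c$ does $\mu_x(c)-\mu_y(c)$ involve two simple roots with opposite signs.
\item If $x,y\in\Res(F)$, then $T\subseteq\Res(F)$. In particular, if $x$ and $y$ are collinear, then $T$ is a line.
\end{compactenum}
\end{lem}

\begin{proof}
Fix a chamber $c$, and write $a\preceq b$ if $d(u,a)\leq d(u,b)$ for all $u\in c$. Let $z$ be a third member, and let $v$ be the vertex opposite $z$ in an apartment containing $c$ and $z$. Then $v$ is also opposite one of $x,y$, say $x$. So $d(u,z)=\pi-d(u,v)\leq d(u,x)$ for all $u\in c$. Hence $z\preceq x$ or $z\preceq y$, which gives $(i)$.

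Assertion $(ii)$ says that $x$ and $y$ are comparable under $\preceq$. If they were not, the same argument would give $x\preceq z$ and $y\preceq z$, and they would be comparable by transitivity.

Two vertices of different types are joinable exactly when their distance is the least possible for these types. So $(i)$ implies $(iii)$.
\end{proof}

\begin{prop}\label{roots}
Let $\Delta$ have type $\mathsf{E_6}$, $\mathsf{E_7}$, $\mathsf{E_8}$ or $\mathsf{F_4}$, and let $T$ be a geometric line which is not a line. Then $\Delta$ has type $\mathsf{F_4}$ and $T$ is contained in a symp.
\end{prop}

\begin{proof}
Only the Coxeter diagram matters here, so in type $\mathsf{F_4}$ we number it such that $i=k\in\{3,4\}$. Let $x,y$ be distinct members. View an apartment $\Sigma$ containing them as the unit sphere in the space of the root system.

\textbf{Step 1.} \emph{A reflection of $\Sigma$ interchanges $x$ and $y$.} By Lemma~\ref{ultra}$(ii)$, the linear form $\<x-y,\cdot\>$ changes sign on no chamber of $\Sigma$. Its kernel therefore lies in the union of the walls, and so it is a wall.

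Choose a chamber $c$ of $\Sigma$ with $\mu_y(c)=\omega$. Then $\mu_x(c)=r_\beta\omega$ for a root $\beta$ with $\<\omega,\beta\>>0$. Moving $c$ by the stabiliser of $\omega$, we may assume $\<\beta,\alpha_j\>\leq0$ for all $j\neq k$.

\textbf{Step 2.} \emph{The root $\beta$ is not a sum of two roots $\gamma,\gamma'$ of its own length with $\<\omega,\gamma\>>0$ and $\<\omega,\gamma'\>>0$.} Suppose it is. The roots in the span of $\gamma,\gamma'$ form a system $\mathsf{A_2}$ with base $\{\gamma,\gamma'\}$. So some element of $W$ maps $\gamma,\gamma'$ to simple roots $\alpha_j,\alpha_l$ \cite[VI, \S1.7]{Bou}. At the corresponding chamber of $\Sigma$ we have
\[(\mu_x,\mu_y)=(r_jr_lr_j\nu,\ \nu),\qquad a:=\<\nu,\alpha_j^\vee\>>0,\quad b:=\<\nu,\alpha_l^\vee\>>0 .\]
On the panel of cotype $j$, this chamber is marked by $x$ and not by $y$. Move to a chamber on that panel marked by neither. There $(\mu_x,\mu_y)=(r_lr_j\nu,\nu)$. On the panel of cotype $l$, the new chamber is again marked by $x$ and not by $y$. Move to the chamber marked by $y$. There $(\mu_x,\mu_y)=(r_j\nu,r_l\nu)$, so $\mu_x-\mu_y=b\alpha_l-a\alpha_j$. This contradicts Lemma~\ref{ultra}$(ii)$.

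\textbf{Step 3.} Suppose $\beta$ has the length of $\alpha_k$. We have $\beta\neq\alpha_k$, since $x$ and $y$ are not collinear. As $\beta$ is positive, the normalisation in Step~1 gives $\<\beta,\alpha_k\>>0$. So $\gamma=\beta-\alpha_k$ is a positive root of the same length, with $\<\beta,\gamma\>>0$. By the normalisation, $\gamma$ must involve $\alpha_k$. This contradicts Step~2.

So $\Delta$ has type $\mathsf{F_4}$ and $\beta$ is long. Write roots by their coefficients. The long positive roots involving $\alpha_3$ or $\alpha_4$ are
\[0120,\ 1120,\ 1220,\ 0122,\ 1122,\ 1222,\ 1242,\ 1342,\ 2342.\]
The normalisation leaves $0122$ if $k=4$, and $0120$ and $1242$ if $k=3$. Step~2 excludes $1242=1120+0122$. Thus $r_\beta\in\<r_2,\ldots,r_k\>$, which means that $x$ and $y$ lie in a symp. Now apply Lemma~\ref{ultra}$(iii)$.
\end{proof}

\begin{prop}\label{symplectic}
Let $\Delta$ have type $\mathsf{F_4}$. A symp contains a geometric line $T$ which is not a line if, and only if, $\Delta$ is split and $i$ is short. These geometric lines are then the hyperbolic lines of the symp.
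\end{prop}

\begin{proof}
The members of such a $T$ are pairwise non-collinear, and by definition $T\subseteq\{x,y\}^{\perp\perp}$ for any two of them. In a symplectic polar space this set is a projective line, and the sets $v^\perp$ are all the hyperplanes. So there it is a geometric line, and no proper subset is blocking. It remains to prove the ``only if'' part.

If the symp has rank $3$, join $T$ to a point of $\{x,y\}^\perp$ and pass to the residue of that point. In all cases we obtain a geometric line of pairwise opposite elements in the quadrangle \eqref{quadric}. We call it $T$ again, and take distinct $x,y\in T$.

Suppose $T$ consists of lines of the quadric. We may assume that $x,y$ span the subspace $a=0$. This subspace then contains all members, so it meets every line of the quadric. If $a,b\in\A$ were independent, with $\norm(\lambda a+\rho b)=e\lambda^2+f\lambda\rho+g\rho^2$, then the points $(\lambda,e\lambda+f\rho,\rho,g\rho;\lambda a+\rho b)$ would form a line missing it. So $\A=\K$, and $i$ is short.

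Suppose $T$ consists of points. We may assume $x=(1,0,0,0;0)$ and $y=(0,1,0,0;0)$. Every member then has the form $(z_1,z_2,0,0;r)$, with $r$ in the radical $R$ of the bilinear form of $\norm$. For $\lambda\in\K$, the point $(1,-\lambda,1,\lambda;0)$ is collinear with some member. This gives $z_2=\lambda z_1$ and $\lambda=\norm(r/z_1)$. Hence $\norm(R)=\K$. For each $a\in\A$ we now find $r\in R$ with $\norm(a+r)=\norm(a)+\norm(r)=0$, so $\A=R$. Thus $\A^2=\K$, and after reversing the diagram $\Delta$ is split and $i$ is short.
\end{proof}

\section{Generalised quadrangles and hexagons}\label{polygons}

\subsection{Blocking sets}

Let $\Gamma$ be a finite thick generalised quadrangle or hexagon of order $(s,t)$, and let $T$ be a set of $s+1$ points. Call a line \emph{far} if it has the largest possible distance ($3$ or $5$, respectively) from every member.

\begin{lem}\label{far}
\begin{compactenum}[$(i)$]
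\item $T$ is blocking if, and only if, no two members have the same projection onto a far line.
\item If $T$ is blocking and a line $L$ disjoint from $T$ has distance $3$ from two members, then $L$ has distance $3$ from all members and the projection $T\to L$ is bijective.
\end{compactenum}
\end{lem}

\begin{proof}
A point of a far line is opposite all members exactly when it is the projection of none. Moreover, every line through a point opposite all members is far. This gives $(i)$, and also $(ii)$ for quadrangles.

If $(ii)$ fails in a hexagon, then some $w\in L$ is the projection either of no member, or of just one member $z$, which has distance $5$ from $L$. Take a line $M\neq L$ through $w$, in the second case not on the shortest path to $z$. Then $M$ is far, and both given members project onto $w$. This contradicts $(i)$.
\end{proof}

\begin{lem}\label{polygon}
Let $s>t$, and let $T$ be blocking but not a line.
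\begin{compactenum}[$(i)$]
\item In a quadrangle, $T$ is an ovoid of a subquadrangle of order $(s/t,t)$, and $|N(w)|\in\{1,t+1\}$ for every point $w$.
\item In a hexagon with $s$ a prime power, $T$ is a distance-$3$ trace.
\end{compactenum}
\end{lem}

\begin{proof}
By Lemma~\ref{far}$(ii)$, if $w\notin T$ is collinear with two members, then every line through $w$ meets $T$. So a line with $m$ members, $2\leq m\leq s$, would give $|T|\geq m+(s+1-m)t>s+1$. Hence no two members are collinear. The assertion on $N(w)$ follows.

Suppose $\Gamma$ is a hexagon with a line $L$ as in Lemma~\ref{far}$(ii)$. Then the members are pairwise opposite. Any other line $M$ at distance $3$ from two members is opposite $L$ and disjoint from $T$. So it too has distance $3$ from all members, and $T=[L,M]_3$. For hexagons we may therefore assume that there is no such line $L$.

Let $\Gamma'$ consist of the lines meeting $T$ and the points on at least two of them. All lines through a point of $\Gamma'$ belong to $\Gamma'$. In a hexagon, by our assumption, so does every line meeting two disjoint lines of $\Gamma'$. Hence $\Gamma'$ contains the shortest path between any two of its non-opposite elements.

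Also, $\Gamma'$ has two opposite points. In a quadrangle, take two members. In a hexagon, suppose the members $x,y$ are collinear with a point $w$. As $s>t$, some member is not collinear with $w$, and it is opposite one of $w,x,y$.

So $\Gamma'$ is convex and contains an apartment, and is thus a subpolygon with $t+1\geq3$ lines per point. Any two concurrent lines have a common opposite in $\Gamma'$, so $\Gamma'$ has an order $(s',t)$ with $s'\geq1$. Each of its lines contains exactly one member. Counting these lines gives $|T|=1+s't$ in a quadrangle, which proves $(i)$. In a hexagon it gives $|T|=1+s't+(s't)^2$. Then $s=s't(s't+1)$ is not a prime power.
\end{proof}

\begin{coro}\label{hermitian}
The blocking sets of $q^2+1$ points in the Hermitian quadrangle of order $(q^2,q)$ are the lines and, for even $q$ only, the ovoids of symplectic subquadrangles of order $(q,q)$. They satisfy $|N(w)|\equiv1\pmod q$ for all points $w$.
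\end{coro}

\begin{proof}
The dual quadrangle is $Q^-(5,q)$. Its subquadrangles of order $(q,q)$ are the hyperplane sections $Q(4,q)$. These are dual to symplectic quadrangles, and they have spreads exactly when $q$ is even \cite[Chapters~3 and~4]{PT}. A spread of a hyperplane section is blocking, because every line meets the hyperplane. The rest is Lemma~\ref{polygon}.
\end{proof}

\begin{prop}\label{triality}
The blocking sets of $q^3+1$ points in the twisted triality hexagon $\Gamma$ of order $(q^3,q)$ are the lines and, for even $q$ only, the distance-$3$ traces.
\end{prop}

\begin{proof}
By Lemma~\ref{polygon} we only have to decide when $T=[L,M]_3$ is blocking. The hexagon has a field automorphism $\sigma$ of order $3$ whose fixed elements form a subhexagon $\Gamma_0\cong\mathsf{H}(q)$. This subhexagon contains all lines through each of its points. The automorphism group of $\Gamma$ is transitive on the pairs formed by an apartment and a third point on one of its lines. So, after conjugating $\sigma$, we may assume that $\Gamma_0$ contains any given such pair.

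Let $q$ be odd, and take $L,M$ in $\Gamma_0$. By Lemma~\ref{conic}, some point $w$ of $\Gamma_0$ is opposite all of $T\cap\Gamma_0$. If $T$ is blocking, some line $K$ through $w$ has distance at most $3$ from a member $z\neq z^\sigma$. Since $K^\sigma=K$ and the members are pairwise opposite, $K$ has distance $3$ from both $z$ and $z^\sigma$, and misses $T$. By Lemma~\ref{far}$(ii)$, no member is opposite $w$, a contradiction.

Let $q$ be even, and suppose $T$ is not blocking. Then two members $x,y$ have the same projection $w$ onto a far line $K$. Let $a$ be the point collinear with $w$ and $x$. If $aw$ has distance $3$ from $y$, let $\Gamma_0$ contain $w$ and an apartment through $x$, $aw$ and $y$. Otherwise, let $\Gamma_0$ contain $a$ and an apartment through $x$, $xa$ and $y$. It then contains $aw$, and the projection $w$ of $y$ onto $aw$. In both cases $\Gamma_0$ contains $x,y,w$, and hence $L,M,K$. By Lemma~\ref{far}$(i)$, the trace $T\cap\Gamma_0$ is not blocking in $\Gamma_0$. This contradicts Lemma~\ref{conic}.
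\end{proof}

\subsection{Geometric lines}

We recall the description of Moufang hexagons in \cite[Chapters~15--17]{TW}. Let $e_0,\ldots,e_{11}$ be an apartment, with indices modulo $12$, and let $U_j$ be the root group of $(e_j,\ldots,e_{j+6})$. The group $U_1\cdots U_5$ has unique factorisation, fixes all neighbours of $e_6$, and is sharply transitive on the elements opposite $e_6$. The same holds with shifted indices. For a suitable numbering there is a hexagonal system $\J$ over a field $\K$, with norm $\norm$, adjoint $\#$ and trace form $\Tr$, such that $U_j=u_j(\J)$ for odd $j$, $U_j=u_j(\K)$ for even $j$, and
\begin{gather*}
[U_j,U_{j+1}]=1,\qquad [U_3,U_5]\leq U_4,\\
[u_1(a),u_3(b)]=u_2(\Tr(a,b)),\qquad [u_2(t),u_6(t')]=u_4(tt'),\\
[u_1(a),u_6(t)]=u_2(-t\norm(a))\,u_3(ta^\#)\,u_4(t^2\norm(a))\,u_5(-ta).
\end{gather*}
If $\J=\K$ and $e_0$ is a point, the hexagon is $\mathsf{H}(\K)$. If $\Tr=0$, then $\J$ is a field of characteristic $3$ with $\J^3\subseteq\K$ and $\norm(a)=a^3$. In that case, interchanging even and odd indices replaces $(\J,\K)$ by $(\K,\J^3)$.

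\begin{prop}\label{hexlines}
The geometric lines of a Moufang hexagon are its lines, its hyperbolic lines if it is split Cayley, and its distance-$3$ traces if it is split Cayley over a perfect field of characteristic $2$.
\end{prop}

\begin{proof}
Let $x,y$ be non-collinear members of a geometric line $T$. In an apartment through them, let $m,m'$ be the two opposite elements equidistant from $x$ and $y$. By Lemma~\ref{ultra}$(i)$, each member lies on a shortest path from $m$ to $m'$, at the same distance from $m$ as $x$. Each such path carries a member, since otherwise it would contain a point opposite all members. So $T=\{x\}\cup y^U$, where $U$ is the root group of the path through $x$. In a split Cayley hexagon this is a hyperbolic line or a distance-$3$ trace. By \S\ref{prehex}, it suffices to show that the hexagon is split Cayley.

\textbf{Case 1:} \emph{$x$ and $y$ have distance $4$.} Let $m$ be the point collinear with both. If an automorphism $g$ fixes all lines through $m$, then $N(m'^g)$ is the set of members fixed by $g$. So $g$ fixes exactly one member, or all of them.

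Suppose $e_0$ is a point. We may take $T=\{e_8\}\cup e_4^{U_6}$. For $b\in\J$, the element $g=u_1(1)u_5(b)$ moves $e_8$, so one of its $U_6$-conjugates fixes $e_4$. That conjugate has trivial $U_5$-component, which means $b=\pm t$ for some $t\in\K$. So $\J=\K$.

Suppose $e_1$ is a point. We may take $T=\{e_5\}\cup e_9^{U_1}$. An element of $U_2\cdots U_6$ fixes $e_9$ exactly when its $U_2$-component is trivial. Each $u_3(b)$ fixes $e_5$ and $e_9$, hence all members, and this gives $\Tr=0$. Each $u_2(t)u_6(1)$ moves $e_5$, hence fixes another member, and this gives $t\in\norm(\J)$. So $\K=\J^3$, and the hexagon is $\mathsf{H}(\K)$.

\textbf{Case 2:} \emph{$x$ and $y$ are opposite.} Suppose $e_1$ is a point. We may take $T=\{e_7\}\cup e_1^{U_4}$. Both $g=u_2(1)$ and $g'=u_6(1)$ fix $e_7$ and move $e_1$ to a collinear point. As $gg'=g'g\,u_4(1)$, the point $e_1^{gg'}$ is opposite neither $e_1$ nor $e_1^{u_4(1)}$. But it is opposite $e_7$, a contradiction.

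So $e_0$ is a point, and we may take $T=\{e_6\}\cup e_0^{U_3}$. Put $u=u_5(1)$ and $w=e_2^u$. Then $w$ is opposite neither $e_6$ nor $e_0$. Hence, for any $b\in\J$, it is not opposite $z=e_0^{u_3(b)}$. The point $e_4^u$ is collinear with $w$ and opposite $z$. So some point $p$ off the line $e_3^u$ is collinear with both $w$ and $z$. Collinearity with $w$ gives $p=e_0^{gu}$ with $g\in U_1U_2$; in particular $p$ is opposite $e_6$. Collinearity with $z$ then gives $p=e_0^{g'u_3(b)}$, where $g'\in U_5$ or $g'=u_1(a)^{u_6(t)}$. Now compare the $U_3$- and $U_5$-components in $gu=g'u_3(b)$. In the first case $b=0$. In the second, $ta^\#+b=0$ and $-ta=1$, so $a\in\K$ and $b\in\K$. Hence $\J=\K$.
\end{proof}

\section{The exceptional case: lines of $\mathsf{F_{4,4}}(q,q^2)$}\label{F44}

Now $\Delta=\mathsf{F_4}(q,q^2)$, $i=k=3$ and $s=q^2$. We show that a blocking set of size $s+1$ lies in a residue of type $\{2,3\}$, where Corollary~\ref{hermitian} applies.

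\subsection{A lemma in the residue}

The residue of a vertex of type $4$ is the quadric $Q^-(7,q)$. Its points, lines and generators (planes) have types $1$, $2$ and $3$. Two generators are opposite exactly when they are disjoint.

\begin{lem}\label{elliptic}
Let $T$ be a blocking set of $s+1$ generators of $Q^-(7,q)$, with union $X$ and intersection $K$. Then $X$ is a subspace of the polar space. Either $K$ is a line and $T$ consists of all generators on $K$, or $K$ is a point and $T$ is a cone over a spread of some $Q(4,q)$. Moreover, $|N(v)|\equiv1\pmod q$ for all generators $v$.
\end{lem}

\begin{proof}
Suppose a line $L$ of the quadric contains two points of $X$ and a point $p\notin X$. The generators $\bar x=\<p,p^\perp\cap x\>$, $x\in T$, form a blocking set of $\Res(p)$. They are distinct by Lemma~\ref{few}, and two of them contain $L$. By Corollary~\ref{hermitian} they all do. So every such line $L$ meets all members.

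Fix $z\in T$ and a point $e\in(L\cap X)\setminus z$. The plane $\bar z$ meets $z$ in a line, and it meets every other member $y$ inside $\bar y\cap\bar z=L$. Hence a line $L'\neq L$ of $\bar z$ through $e$ has exactly two points in $X$. By the first paragraph $L'$ meets all members. So all members other than $z$ meet $L$ in the same point $e\notin z$. This cannot hold for three different choices of $z$. Hence $X$ is a subspace.

If $X$ contained two disjoint generators, it would contain all $(s+1)(q^2+q+1)$ points of the quadric $Q^+(5,q)$ that they span. Then $T$ would partition $Q^+(5,q)$, which has no three pairwise disjoint planes. So the polar space $X$ has no two disjoint planes, and is therefore degenerate. A point collinear with all of $X$ lies in every member, as generators are maximal. Now apply Fact~\ref{projection} and Corollary~\ref{hermitian} to the residue of that point.
\end{proof}

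\subsection{Blocking sets}

From now on, \emph{points}, \emph{lines} and \emph{planes} are the vertices of types $4$, $3$ and $2$. Planes are projective planes of order $s$, and the $3$-lines are the planar line pencils. Let $T$ be a blocking set of $s+1$ lines. For $\mu=\omega-\sum m_j\alpha_j$, the numbers $\<\mu,\alpha_j^\vee\>$, $j=1,2,3,4$, are
\begin{equation}\label{cartan}
m_2-2m_1,\qquad m_1+m_3-2m_2,\qquad 1+2m_2+m_4-2m_3,\qquad m_3-2m_4 .
\end{equation}
For $x\in T$, let $Y_x$ be the set of points $u$ with $h_x(u)>0$, and put $Y=\bigcup_{x\in T}Y_x$. By Fact~\ref{weights}$(ii)$ and the last entry of \eqref{cartan}, the levels of $x$ at the points of a line $v$ are $m,\ldots,m,h_x(v)-m$, for some $m\leq h_x(v)/2$. So we have the following.
\begin{compactenum}[$\bullet$]
\item $Y_x$ is a subspace, and it meets $v$ exactly when $x\in N(v)$. Hence $Y$ meets every line, and $Y_x$ meets every plane.
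\item If $h_x(v)=1$, then $v\cap Y_x$ is a single point, at which $x$ has level $1$.
\end{compactenum}
By Fact~\ref{weights}$(iii)$ and the same entry, every point outside $Y_x$ lies on a line opposite $x$. So, for $u\notin Y$, the set $T$ projects to a blocking set $\bar T$ of $\Res(u)$, injectively by Lemma~\ref{few}. Lemma~\ref{elliptic} gives
\begin{equation}\label{modq}
|N(v)|\equiv1\pmod q\qquad\text{for every line }v\not\subseteq Y.
\end{equation}

\begin{lem}\label{plane}
Let $\pi\not\subseteq Y$ be a plane which meets at most one $Y_x$ in a line. Then $Y\cap\pi$ is a line.
\end{lem}

\begin{proof}
If every $Y_x\cap\pi$ is a point, then $Y\cap\pi$ has at most $s+1$ points and meets all lines of $\pi$. So it is a line \cite{BB}. Otherwise let $Y_x\cap\pi$ be a line, and suppose $e\in(Y\cap\pi)\setminus Y_x$. Put $A=\{z\in T: e\in Y_z\}$ and fix $y\in A$. Call a line $v$ through $e$ \emph{admissible} if
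\begin{compactenum}[$(a)$]
\item $v$ is opposite every member outside $A\cup\{x\}$;
\item $v\not\subseteq Y_z$ for every $z\in A\setminus\{y\}$;
\item $h_y(v)=1$.
\end{compactenum}
An admissible line has at most two points in $Y$, so \eqref{modq} applies to it. Some line of $\pi$ through $e$ avoids the at most $s-1$ points $Y_z\cap\pi$ with $z\notin A\cup\{x\}$. It is admissible, where $(c)$ holds because $\pi$ contains lines opposite $y$. For this line $N(v)=A\cup\{x\}$, so $q$ divides $|A|$. By \eqref{modq}, no admissible line is opposite $x$.

Choose an admissible $v$ with $h_x(v)$ minimal. Two chambers of the projective plane $\Res(\{e,v\})$ have a common opposite. So Fact~\ref{weights}$(iii)$ gives a chamber $c\supseteq\{e,v\}$ at which the first two entries of \eqref{cartan} are non-negative for both $x$ and $y$. Let $\ell$ be the pencil determined by $c$; its centre is $e$.

For $x$ we have $m_4=0<m_3$. As $\mu_x(c)$ is not dominant, the third entry is negative, and $x$ marks $v$ on $\ell$. For $y$ we have $m_3=m_4=1$, and the first two entries force $m_2=0$. The third entry is then $0$, so $(c)$ holds on all of $\ell$. Each of the other $s-1$ members excludes at most one line of $\ell$ through $(a)$ or $(b)$. So one of the $s$ lines in $\ell\setminus\{v\}$ is admissible, contradicting the choice of $v$.
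\end{proof}

\begin{lem}\label{subspace}
The set $Y$ is a subspace.
\end{lem}

\begin{proof}
Let $u\notin Y$. We show that each line $v$ through $u$ has only one point in $Y$. Let $X$ and $K$ belong to $\bar T\subseteq\Res(u)$ as in Lemma~\ref{elliptic}. In $\Res(u)$, the line $v$ is a generator, and a plane $\pi\ni u$ is a line of the quadric. The set $Y_x\cap\pi$ is a line exactly when all generators on $\pi$ meet $\bar x$, that is, when $\pi$ meets $\bar x$.

Suppose $v\not\subseteq X$. Then $v\cap X$ is a point, or a line different from $K$. So $v$ contains a line $\pi$ of the quadric which misses $K$ and has at most one point in $X$. Two elements of $\bar T$ meet only in $K$, so $\pi$ meets at most one of them. Lemma~\ref{plane} gives the assertion.

Suppose $v\subseteq X$. Then $K\subseteq v$, as $K$ is collinear with all of $X$. Take a line $\pi\subseteq v$ of the quadric meeting $K$ in exactly one point. All sets $Y_x\cap\pi$ are lines. At most $q+1$ generators on $\pi$ lie in $X$, so at least $s-q\geq2$ do not. By the previous case, two lines of the plane $\pi$ through $u$ meet $Y$ in a single point each. All lines $Y_x\cap\pi$ pass through these two points. So they coincide, and again $|v\cap Y|=1$.
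\end{proof}

\begin{theorem}\label{twisted}
A set $T$ of $q^2+1$ lines of $\mathsf{F_{4,4}}(q,q^2)$ is blocking if, and only if, it is a planar line pencil, or $q$ is even and it is an ovoid of a symplectic subquadrangle of order $(q,q)$ in a residue of type $\{2,3\}$.
\end{theorem}

\begin{proof}
By Fact~\ref{projection}, Corollary~\ref{hermitian} and Lemma~\ref{elliptic}, it suffices to show that the members of a blocking set $T$ share a point.

For a point $b$, let $H_b$ be the set of points not opposite $b$. It is a subspace meeting every line. It determines $b$, as one sees in an apartment through two given points. A point lies on a line opposite $x$ exactly when it is opposite some point of $x$. So $Y_x=\bigcap_{b\in x}H_b$, and each point outside $Y_x$ lies in exactly one $H_b$ with $b\in x$.

Choose one point on each member, such that the chosen points do not form a line. By Lemma~\ref{few} and the case $i=4$, which was settled in Section~\ref{uniform}, they have a common opposite $u$. Then $u\notin Y$.

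Fix $x\in T$. For a line $v$ opposite $x$, put $S(v)=\{b\in x: H_b\cap v\subseteq Y\}$. A plane $\pi$ on $v$ meets $Y_x$ in a single point $e$, and the sets $H_b\cap\pi$, $b\in x$, are its lines through $e$. Since $Y$ is a subspace containing $e$, we get $S(v)=\{b\in x:H_b\cap\pi\subseteq Y\}$. So coplanar lines opposite $x$ have the same set $S(v)$. By Fact~\ref{connected}, applied to a chamber containing $x$, the set $S(v)$ does not depend on $v$.

Taking $v$ through $u$, we see that this set is a single point $b_x$. Every point outside $Y_x$ lies on a line opposite $x$, so $Y=H_{b_x}$. Hence $b_x$ is the same point for all $x\in T$.
\end{proof}

This completes the proofs of Main Results~\ref{A} and~\ref{B}.

\section{An application}\label{appl}

The application to opposition preserving maps in \cite{BVM2} now extends, by the same argument, to all nodes of $\mathsf{E_7}$ and $\mathsf{E_8}$.

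\begin{coro}
Let $\Gamma,\Gamma'$ be Lie incidence geometries of the same type $\mathsf{E}_{n,i}$, with $n\in\{7,8\}$ and $1\leq i\leq n$. A surjection between their point sets which preserves opposition and non-opposition is an isomorphism of geometries.
\end{coro}

\begin{proof}
A point is determined by the set of its opposites, so the map is bijective. It preserves geometric lines in both directions, and by Main Result~\ref{B} these are the lines.
\end{proof}

\end{document}
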